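\documentclass[reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{defi}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{{\mathbb R}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\kk}{\mathfrak{k}}
\DeclareMathOperator{\Scal}{Scal}
\DeclareMathOperator{\Area}{Area}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Immersed spheres with large constant mean curvature]{Concentration of immersed $CMC$ spheres in a $3$-manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, along a branched immersed sphere of constant mean curvature $H\geq 1$ in a closed $3$-manifold, the gradient of the scalar curvature is at most a constant times $H$ times the area. Hence spheres of area $o(1/H)$, embedded or not, concentrate at critical points of the scalar curvature. The threshold $1/H$ is optimal.
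\end{abstract}

\maketitle

\section*{Introduction}

Let $(N,g)$ be a closed oriented Riemannian $3$-manifold. An \emph{$H$-sphere} is a smooth non-constant conformal map $u:S^2\to N$ which satisfies, in conformal coordinates $(y_1,y_2)$,
\[
\nabla_1u_1+\nabla_2u_2=-2H\,u_1\times u_2 ,\qquad u_i=\partial u/\partial y_i .
\]
Away from finitely many branch points, $u$ is an immersion of constant mean curvature $H$. Its area is counted with multiplicity. We want to know where such spheres can lie when $H$ is large.

In $\R^3$ they are round, by Hopf's theorem \cite{Hopf}, and they can lie anywhere. Curvature removes this freedom. Ye \cite{Ye} constructed small $H$-spheres around each non-degenerate critical point of the scalar curvature, and Druet \cite{Druet} showed that small isoperimetric domains concentrate at its maxima. Pacard and Xu \cite{PX} asked whether a point must be critical for the scalar curvature as soon as each of its neighbourhoods contains a closed surface of constant mean curvature. Laurain \cite{Laurain} gave a positive answer for \emph{embedded} spheres of diameter $o(1)$ and area $O(H^{-2})$. His proof is a pointwise refinement of the blow-up analysis of Brezis and Coron \cite{BC}. The area bound makes the number of bubbles finite. Embeddedness is used to rule out multiply covered bubbles, and again to control their interaction.

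Both restrictions exclude natural examples. The min-max spheres of Cheng and Zhou \cite{CZ} are obtained as branched immersions, and the chains of Butscher and Mazzeo \cite{BM} contain an unbounded number of bubbles. Without embeddedness, bubbles may be branched covers joined through minimal surfaces other than catenoids, and a pointwise description looks difficult. We show that no such description is needed.

\begin{thm}\label{main}
There is a constant $C$, depending only on $(N,g)$, such that every $H$-sphere $u$ with $H\geq1$ satisfies
\[
\sup_{u(S^2)}|\nabla\Scal|\leq C\,H\,\Area(u).
\]
\end{thm}

Nothing is assumed about self-intersections, branch points, diameter or area. In particular, an $H$-sphere through a given non-critical point has at least the area of $cH$ round spheres of radius $1/H$.

\begin{cor}\label{cor1}
Let $u_H$ be a sequence of $H$-spheres with $H\to+\infty$ and $\Area(u_H)=o(1/H)$. Then a subsequence converges uniformly to a critical point of the scalar curvature. If $\Scal$ is a Morse function, $u_H(S^2)$ lies within distance $CH\Area(u_H)$ of a critical point.
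\end{cor}

This contains the theorem of \cite{Laurain}. The estimate is sharp at both ends of its range. For Ye's spheres, both sides are comparable to $1/H$. In certain axially symmetric metrics, Butscher and Mazzeo \cite{BM} glue small spheres along a geodesic segment of length $\ell$ centred at a non-degenerate critical point. They obtain $H$-spheres of area comparable to $\ell/H$ which converge to the whole segment. So $o(1/H)$ cannot be replaced by $O(1/H)$ in corollary \ref{cor1}.

The area can be traded for the Morse index, that is, the number of negative eigenvalues of the Jacobi operator.

\begin{cor}\label{cor2}
For $H$ large, every immersed $H$-sphere of Morse index $I$ satisfies $\sup_{u(S^2)}|\nabla\Scal|\leq C\,I/H$.
\end{cor}

We do not settle the question of Pacard and Xu for immersed surfaces of positive genus, nor for spheres of area $c/H$ or more folded into a small ball.

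\medskip
The proof uses neither blow-up nor the Hopf differential. Each Killing field of $\R^3$ defines a closed $1$-form on a surface of constant mean curvature, the flux form of Korevaar, Kusner and Solomon \cite{KKS}. Translations give force forms and rotations give torque forms. On a sphere these forms are exact, so the product of two of them has integral zero. Our starting point is that products of force forms with torque forms reproduce the term by which curvature perturbs the balancing formula, up to exact forms and a multiple of the area form. The traceless Ricci tensor can therefore be cancelled, and only the scalar curvature remains.

This identity is local, whereas a sphere of area close to $1/H$ may be long. We show that it splits into pieces of diameter $O((\Area(u)/H)^{1/3})$ arranged along a tree, and we transport the identity along that tree. This step is a quantitative analogue of the theorem of Wenger and Young \cite{WY} on Lipschitz maps into the Heisenberg group which factor through trees. Its proof uses a triangle argument of the kind found in Gromov's estimates of width \cite{Gromov}.

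Section \ref{s1} contains the Euclidean computation and section \ref{s2} fixes the scales. The tree is built in section \ref{s3}, and the local balancing formula is proved in section \ref{s4}. Section \ref{s5} proves the theorem, assuming an estimate on the interaction between the pieces which is the object of section \ref{s6}. Three auxiliary lemmas are proved in the appendices. On a first reading one may suppose that the tree has one vertex, and skip sections \ref{s3} and \ref{s6}.

\section{The mean curvature equation as a conservation law}\label{s1}

Fix an $H$-sphere $u$ with $H\geq1$. We set $\eps=1/H$ and replace $g$ by $H^2g$, which we still call $g$. Now $u$ has mean curvature $1$ and area $A=H^2\Area(u)$. The $m$-th derivative of the curvature is bounded by $C_m\eps^{m+2}$, and theorem \ref{main} reads
\begin{equation}\label{goal}
|\nabla\Scal|\leq C\eps^4A\quad\text{on }u(S^2).
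\end{equation}
Norms, lengths and areas on $S^2$ refer to the induced metric, and $|W|$ is the area of a set $W$. Define the unit normal by $\nu\,dA=u_1\times u_2\,dy_1\wedge dy_2$, and let
\[
\vartheta=\nu\times du=u_2\,dy_1-u_1\,dy_2 .
\]
This form is smooth across branch points, and the equation is $d^\nabla\vartheta=2\nu\,dA$. Thus, for every Lipschitz vector field $Z$ along $u$,
\begin{equation}\label{fv}
d\langle Z,\vartheta\rangle=\big(2\langle Z,\nu\rangle-\dv_\Sigma Z\big)\,dA ,
\end{equation}
where $\dv_\Sigma$, and $\tr_\Sigma$ below, are traces over the tangent plane of the surface.

On an open subset of $N$, a \emph{$1$-pair} $\xi=(K,\beta)$ consists of two vector fields. A \emph{$2$-pair} $[\sigma,Y]$ consists of a symmetric $2$-tensor and a vector field. They induce the forms
\[
u^*\xi=\langle K,\vartheta\rangle+\langle\beta,du\rangle,\qquad
u^*[\sigma,Y]=\big(\tr_\Sigma\sigma+\langle Y,\nu\rangle\big)\,dA .
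\]
Write $a\odot b=\frac12(a\otimes b+b\otimes a)$ and $\nabla^sK=\frac12\mathcal L_Kg$. For a function $\psi$ and for pairs, set
\begin{gather*}
\dd\psi=(0,\nabla\psi),\qquad \dd(K,\beta)=[-\nabla^sK,\;2K+\curl\beta],\qquad \dd[\sigma,Y]=\dv Y+2\tr\sigma,\\
(K,\beta)\wedge(K',\beta')=[K\odot\beta'-K'\odot\beta,\;K\times K'+\beta\times\beta'] .
\end{gather*}
Then $\dd\dd=0$, the product is antisymmetric, and $\dd(\psi\xi)=\dd\psi\wedge\xi+\psi\,\dd\xi$. By \eqref{fv} and evaluation on an orthonormal frame,
\[
d\,u^*\xi=u^*\dd\xi,\qquad u^*\xi\wedge u^*\xi'=u^*(\xi\wedge\xi') .
\]

\medskip
\noindent{\bf The Euclidean case.} For $k=(v,w)\in\R^3\oplus\R^3$, let
\[
\xi^0_k=\Big(v+w\times x,\;\;x\times v+\tfrac23\,x\times(w\times x)\Big).
\]
We have $\dd\xi_k^0=0$. The corresponding closed forms are the force forms ($w=0$) and the torque forms ($v=0$). For a symmetric matrix $E$, define the tensor $q_E$ by $q_E(a,a)=E(x\times a,x\times a)$. For any matrix $M$, let $M^s$ be its symmetric part and
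\[
\mathcal E(M)=\tfrac23M^s+\tfrac13(\tr M)I .
\]
The map $\mathcal E$ is invertible on symmetric matrices.

\begin{lemma}\label{euclid}
The following holds in $\R^3$, all polynomials being homogeneous.
\begin{enumerate}[(i)]
\item A linear symmetric tensor is $\nabla^sZ$ for a unique quadratic field $Z$. A quadratic symmetric tensor is $q_E+\nabla^sZ$ for a unique $E$ and a unique cubic field $Z$.
\item If $[\sigma,Y]=\xi^0_{(v,0)}\wedge\xi^0_{(v',0)}$, then $\sigma$ is linear and $\dd[\sigma,Y]=0$.
\item If $[\sigma,Y]=\sum M_{il}\,\xi^0_{(e_i,0)}\wedge\xi^0_{(0,e_l)}$, then $\sigma=q_{\mathcal E(M)}+\nabla^sZ$ with $Z$ cubic, and $\dd[\sigma,Y]=-2\tr M$.
\end{enumerate}
\end{lemma}

\noindent{\it Proof of lemma \ref{euclid}:} Killing fields are affine, so $\nabla^s$ is injective in degree $2$. Suppose that $\nabla^sZ=q_E$ with $Z$ cubic. Since $q_E(x,\cdot)=0$, we get $2Z+\nabla\langle Z,x\rangle=0$. The product with $x$ gives $\langle Z,x\rangle=0$, hence $Z=0$ and $E=0$. The dimensions are $18=18$ and $36=6+30$, which proves (i).

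If $\curl\beta=-2K$ and $\curl\beta'=-2K'$, then
\[
\dd(\xi\wedge\xi')=\dv(K\times K')=\langle K',\curl K\rangle-\langle K,\curl K'\rangle .
\]
This gives (ii) and the last assertion of (iii). In case (iii), the definition of the product gives
\[
\sigma=q_{M^s}+\tfrac23|x|^2M^s-\tfrac23Mx\odot x .
\]
Write $\equiv$ for equality modulo $\nabla^s$ of cubic fields. From $\nabla^s(|x|^2Mx)=|x|^2M^s+2Mx\odot x$ we get $\sigma\equiv q_{M^s}+|x|^2M^s$. For symmetric $E$ we have
\begin{equation}\label{qE}
q_E=(\tr E)\,q_I-|x|^2E-E(x,x)I+2Ex\odot x,\qquad q_I=|x|^2I-x\otimes x,
\end{equation}
and $\nabla^s(E(x,x)x)=E(x,x)I+2Ex\odot x$. Hence $E(x,x)I\equiv|x|^2E\equiv-2Ex\odot x$, and so $3|x|^2E\equiv(\tr E)q_I-q_E$. Taking $E=M^s$ ends the proof.\hfill$\square$

\section{Preliminaries}\label{s2}

Embed the original manifold isometrically in some Euclidean space. After our dilation, the surface has bounded mean curvature in that space. The Michael--Simon inequality \cite{MS} gives $|W|^{1/2}\leq C(\mathrm{length}(\partial W)+|W|)$ for $W\subset S^2$. Branch points can be cut off at no cost. So there is $c_0>0$ such that
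\begin{equation}\label{iso}
A>c_0,\qquad\text{and}\qquad |W|\leq C\,\mathrm{length}(\partial W)^2\quad\text{whenever }|W|\leq c_0 .
\end{equation}
By the coarea formula, intrinsic balls of radius $1$ have area bounded below. Packing such balls along a shortest path, we see that the intrinsic diameter $D$ satisfies
\begin{equation}\label{diam}
D\leq CA .
\end{equation}

We work at the scale
\[
r=\kappa A^{1/3},
\]
where $\kappa\geq1$ is a large constant. It is chosen so that $r\geq1$ and so that proposition \ref{tree} can be applied twice, in sections \ref{s5} and \ref{s6}. All other constants depend only on the original metric, and not on $\kappa$. It suffices to prove $|\nabla\Scal|\leq C\eps^4r^3$. Since $|\nabla\Scal|\leq C\eps^3$ everywhere, we may assume that
\begin{equation}\label{small}
\eps r^3\ \text{ is smaller than a suitable fixed constant.}
\end{equation}

For a tensor $T$ on a ball of $N$ of radius at most $10^3r$, we write $T=O(\eta)$ if $|\nabla^mT|\leq C_m\eta\,r^{-m}$ for all $m\geq0$. A pair is $O(\eta)$ if its first entry is $O(\eta)$ and its second entry is $O(r\eta)$. Thus the product of an $O(\eta)$ and an $O(\eta')$ $1$-pair is $O(r\eta\eta')$, and $\dd$ maps an $O(\eta)$ $2$-pair to an $O(\eta)$ function. In normal coordinates, $g_{ij}-\delta_{ij}=O(\eps^2r^2)$. The radial homotopy formula of the Poincar\'e lemma provides $\psi$ and $\alpha$, linear in $\beta$ and $Y$ respectively, such that
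\begin{equation}\label{poinc}
\begin{aligned}
\beta=O(\eta),\ \curl\beta=O(\eta')\ &\Longrightarrow\ \beta=\nabla\psi+O(r\eta'),\quad\psi=O(r\eta),\\
\dv Y=O(\eta')\ &\Longrightarrow\ Y=\curl\alpha+O(r\eta').
\end{aligned}
\end{equation}

We need a corresponding notion on the surface.

\begin{defi}
Let $b$ be a Lipschitz vector field along $u$ with $|b|\leq r\eta$ and $|\nabla b|\leq\eta$. A $1$-form $\langle b,du\rangle+\gamma$ with $|\gamma|\leq\eta$, or a $2$-form $(\langle b,\nu\rangle+f)\,dA$ with $|f|\leq\eta$, is said to have \emph{size $\eta$}.
\end{defi}

The decomposition is regarded as part of the form: statements on support or smoothness refer to $b$, $\gamma$ and $f$. An $O(\eta)$ pair induces a form of size $C\eta$. Multiplication by a function $\phi$ with $|\phi|+r|d\phi|\leq C$ changes the size by a bounded factor. A form of size $\eta$ may be as large as $r\eta$ at a point, but the equation saves a factor $r$ in integrals.

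\begin{lemma}\label{size}
The product of two $1$-forms of sizes $\eta$ and $\eta'$ has size $Cr\eta\eta'$. If a $2$-form of size $\eta$ is supported in $W$, its integral is at most $C\eta|W|$ in absolute value.
\end{lemma}

\noindent{\it Proof of lemma \ref{size}:} We have $\langle b,du\rangle\wedge\langle b',du\rangle=\langle b\times b',\nu\rangle\,dA$, and the other terms of the product are bounded by $Cr\eta\eta'$. By \eqref{fv}, $\int\langle b,\nu\rangle\,dA=\frac12\int\dv_\Sigma b\,dA$.\hfill$\square$

\medskip
The next lemma is proved in appendix \ref{aB}.

\begin{lemma}\label{prim}
Let $\Omega$ be a smooth $1$-form of size $1$ on $S^2$ with $\int|d\Omega|\leq\delta\leq1$. There is a Lipschitz function $F$ such that $|dF-\Omega|\leq C$ and $\int|dF-\Omega|\,dA\leq C\delta A$.
\end{lemma}

\section{Decomposition of the sphere along a tree}\label{s3}

A \emph{partition with constant $C_0$} is a finite open cover $(V_i)$ of $S^2$ of multiplicity at most $C_0$, together with Lipschitz functions $\phi_i\geq0$ of sum $1$, such that $d\phi_i$ has size $C_0r^{-2}$ and both $\phi_i$ and $d\phi_i$ have compact support in $V_i$. We may always assume that the $V_i$ are connected, by keeping the finitely many components which meet these supports. The \emph{nerve} is the graph in which $i$ and $i'$ are joined when $V_i\cap V_{i'}\neq\emptyset$.

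\begin{prop}\label{tree}
For every $C_0$ there are $c_1,C_1>0$ with the following property. Assume that $A\leq c_1r^3$, and let $(V_i,\phi_i)$ be a partition with constant $C_0$ and connected $V_i$. Then there is a partition $(U_j,\chi_j)$ with constant $C_1$, which is smooth if $(\phi_i)$ is, such that:
\begin{enumerate}[(i)]
\item its multiplicity is at most $2$, and its nerve is a tree of diameter at most $C_1r^2$;
\item two sets $V_i$ which meet the same $U_j$ are at distance at most $25$ in their nerve;
\item if $e=(j,j')$ is an edge and $\chi_e$ is the sum of the $\chi_l$ over the vertices $l$ on the side of $j'$, then $d\chi_e$ has size $C_1r^{-2}$ and compact support in $U_j\cap U_{j'}$, where $\chi_e=\chi_{j'}$.
\end{enumerate}
\end{prop}

\noindent{\it Proof of proposition \ref{tree}:} Let $\rho$ be the distance in the nerve of $(V_i)$, and set $f_i=\sum_l\rho(i,l)\phi_l$. We have $|f_i-\rho(i,l)|\leq1$ on $V_l$. Since $df_i=\sum_l(\rho(i,l)-f_i)\,d\phi_l$, the form $df_i$ has size $Cr^{-2}$. Fix a vertex $i_0$ and write $f=f_{i_0}$.

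Choose a smooth $\phi\geq0$, supported in $[-\frac23,\frac23]$, with $\sum_{n\in\mathbb Z}\phi(t-n)=1$. The $U_j$ are the components of the sets $\{|f-n|<\frac34\}$ which meet $\{|f-n|\leq\frac23\}$, and $\chi_j$ is $\phi(f-n)$ on $U_j$ and $0$ elsewhere. The multiplicity is at most $2$, and (iii) is immediate once the nerve is a tree. The $\chi_j$ define a map from $S^2$ to the nerve. A cycle in the nerve would be homotopic to the image of a loop, because the $U_j$ are connected. So the nerve is a tree. As $|df|\leq C/r$, every arc of length $r/C$ lies in some $U_j$. By \eqref{diam}, the diameter of the tree is at most $C(1+D/r)\leq Cr^2$.

It remains to prove (ii). Let $z_1\in U_j\cap V_{i_1}$ and $z_2\in U_j\cap V_{i_2}$, and suppose that $m=\rho(i_1,i_2)\geq26$. Let $n$ be the integer attached to $U_j$, so that $|\rho(i_0,i_1)-n|\leq2$ and $|\rho(i_0,i_2)-n|\leq2$. Consider the map
\[
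\Phi=(X_1,X_2)=(n-f,\;f_{i_1}):S^2\to\R^2 .
\]
Form a piecewise linear loop from three arcs. The arc $\gamma_0$ joins $z_1$ to $z_2$ in $U_j$. The arcs $\gamma_1$ and $\gamma_2$ join $z_1$ and $z_2$ to a common point of $V_{i_0}$, inside shortest chains of sets $V_l$. For $l$ in the first chain, $\rho(i_0,l)+\rho(i_1,l)=\rho(i_0,i_1)$. For $l$ in the second, $\rho(i_1,l)-\rho(i_0,l)\geq m-\rho(i_0,i_2)$. Hence
\[
X_1\leq1\ \text{ on }\gamma_0,\qquad X_2-X_1\leq4\ \text{ on }\gamma_1,\qquad X_1+X_2\geq m-4\ \text{ on }\gamma_2 .
\]
The complement of these three half-planes is a triangle containing the closed unit disc $B$ centred at $(5,15)$. The half-planes are convex, so the image of the loop winds once around $B$.

The loop bounds an integer combination of the components of its complement in $S^2$. On one of these components $W$, the degree of $\Phi$ over $B$ is therefore a non-zero integer. If $\tau$ is a fixed bump function on $B$ of integral $1$, this degree equals
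\[
\int_W\tau(\Phi)\,dX_1\wedge dX_2 .
\]
The integrand vanishes near $\partial W$ and has size $Cr^{-3}$. By lemma \ref{size}, the integral is at most $CAr^{-3}\leq Cc_1$ in absolute value. This is a contradiction if $c_1$ is small.\hfill$\square$

\section{The local balancing formula}\label{s4}

For $p\in N$ let $\kk_p=T_pN\oplus T_pN$. On $k=(v,w)$ we use the two norms
\[
|k|=\big(|v|^2+\eps^{-2}|w|^2\big)^{1/2},\qquad |k|_r=|v|+r|w| .
\]
Note that $\eps r|k|\leq|k|_r\leq C|k|$. The \emph{jet} of a vector field at $p$ is $J_pK=(K(p),\frac12\curl K(p))\in\kk_p$. We use oriented normal coordinates $x$ at $p$. The next two lemmas are proved in appendix \ref{aA}.

\begin{lemma}\label{killing}
There are $1$-pairs $\xi_k^p=(K_k^p,\beta_k^p)$ on $B(p,10^3r)$ and symmetric tensors $E_p(k)$ on $T_pN$, linear in $k\in\kk_p$, such that $J_pK^p_k=k$ and
\begin{gather}
\xi_k^p=\xi_k^0+O(\eps^2r^2|k|)=O(|k|_r),\qquad \dd\xi_k^p=O(\eps^3r^2|k|),\label{k1}\\
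\nabla^sK_k^p=q_{E_p(k)}+O(\eps^4r^3|k|),\qquad\tr E_p(k)=-\tfrac1{12}\langle v,\nabla\Scal(p)\rangle .\label{k2}
\end{gather}
The bundle map $E$ satisfies $|E|\leq C\eps^3$ and $|\nabla E|\leq C\eps^4$, for the norm $|k|$.
\end{lemma}

\begin{lemma}\label{korn}
If $\xi=(K,\beta)$ satisfies $J_pK=0$ and $\dd\xi=O(\eta)$ on $B(p,200r)$, then $\xi=\dd\psi+O(r\eta)$, where $\psi$ is associated with $\beta$ by \eqref{poinc}.
\end{lemma}

\noindent{\bf Change of centre.} Let $d(p,p')\leq120r$, and identify the tangent spaces by parallel transport along the short geodesic. For $k\in\kk_p$ set $k'=J_{p'}K_k^p$. By \eqref{k1}, $k'$ differs from $(v+w\times x(p'),w)$ by at most $C\eps^2r^2|k|$ in the norm $|\cdot|_r$. Therefore
\begin{equation}\label{step}
|k'-k|\leq C\eps r|k|,\qquad C^{-1}|k|_r\leq|k'|_r\leq C|k|_r .
\end{equation}
Lemma \ref{korn} gives functions $\psi_k$, linear in $k$, such that on $B(p',200r)$
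\begin{equation}\label{gauge}
\xi_k^p=\xi_{k'}^{p'}+\dd\psi_k+O(\eps^3r^3|k|),\qquad\psi_k=O(r^2|k|_r).
\end{equation}

\medskip
For $\pi\in\Lambda^2\kk_p$, define the $2$-pair $Q^p(\pi)$ by linearity from $Q^p(k\wedge l)=\xi_k^p\wedge\xi_l^p$. Let $M(\pi)$ be the matrix for which the mixed component of $\pi$ is $\sum M_{il}\,(e_i,0)\wedge(0,e_l)$, so that $|M(\pi)|\leq C\eps|\pi|$. We call $(h,\pi)\in\kk_p\oplus\Lambda^2\kk_p$ \emph{admissible} if
\[
\mathcal E(M(\pi))=E_p(h).
\]
For $h=(v,w)$ we set
\[
\|(h,\pi)\|=|h|+\eps^{-2}|\pi|,\qquad\lambda=\tfrac1{60}\langle v,\nabla\Scal(p)\rangle .
\]
Taking traces and using \eqref{k2}, we get $\tr M(\pi)=-3\lambda$ for admissible data.

\begin{prop}\label{local}
With admissible data of norm $m$ one can associate a $1$-pair $\zeta=(Z,\alpha)$ on $B(p,10^3r)$ such that $J_pZ=h$, $Z=K_h^p+O(\eps^2r^2m)$ and
\begin{equation}\label{bal}
Q^p(\pi)+\dd\zeta=[\lambda g,0]+O(\eps^4r^3m).
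\end{equation}
\end{prop}

\noindent{\it Proof of proposition \ref{local}:} We may take $m=1$, so that $|\pi|\leq\eps^2$. The component of $\pi$ which involves two rotations contributes $O(\eps^2\cdot r\cdot(\eps r)^2)=O(\eps^4r^3)$ to $Q^p(\pi)$. Let $Q^0=[\sigma^0,Y^0]$ be the Euclidean $2$-pair built from the other two components and the $\xi^0_k$. Then $Q^0=O(\eps^2r)$, and $Q^p(\pi)=Q^0+O(\eps^4r^3)$ by \eqref{k1}.

By lemma \ref{euclid} and admissibility, $\sigma^0=q_{E_p(h)}+\nabla^s(Z_2+Z_3)$ in the Euclidean metric. Here $Z_2$ is quadratic with coefficients at most $C\eps^2$, and $Z_3$ is cubic with coefficients at most $C\eps^3$. Set
\[
Z=K_h^p+Z_2+Z_3-\lambda x .
\]
The last three terms have zero jet and are $O(\eps^2r^2)$. For them, $\nabla^s$ differs from its Euclidean version by $O(\eps^4r^3)$. By \eqref{k2},
\[
Q^p(\pi)+\dd(Z,0)=[\lambda g+O(\eps^4r^3),\;Y]
\]
for some vector field $Y$. We apply $\dd$. By lemma \ref{euclid}, $\dd Q^p(\pi)=-2\tr M(\pi)+O(\eps^4r^3)=6\lambda+O(\eps^4r^3)$. Since $2\tr(\lambda g)=6\lambda$, we obtain $\dv Y=O(\eps^4r^3)$. By \eqref{poinc} there is $\alpha$ with $Y+\curl\alpha=O(\eps^4r^4)$, and \eqref{bal} follows.\hfill$\square$

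\medskip
We now continue this formula from $p$ to $p'$. Take a basis $(k_a)$ of $\kk_p$ and write $\pi=\pi^{ab}k_a\wedge k_b$, with $\pi^{ab}$ antisymmetric and summation over $a,b$. We abbreviate $\xi_a=\xi^p_{k_a}$, $\xi_a'=\xi^{p'}_{k_a'}$ and $\psi_a=\psi_{k_a}$. Set $\tilde\pi=\pi^{ab}k_a'\wedge k_b'$.

\begin{prop}\label{cont}
Let $(h,\pi)$ be admissible at $p$, of norm $m$. There are admissible data $(h',\pi')$ at $p'$ such that
\begin{gather}
\|(h',\pi')-(h,\pi)\|\leq C\eps rm,\qquad|\lambda'-\lambda|\leq C\eps^4rm,\label{c1}\\
\pi'-\tilde\pi=\sum\mu_{il}\,(e_i,0)\wedge(0,e_l)\quad\text{with}\quad|\mu_{il}|\leq C\eps^4rm,\label{c2}
\end{gather}
and a function $\varphi$ on $B(p',200r)$ such that
\begin{equation}\label{c3}
\zeta'-\zeta=\pi^{ab}\psi_a(\xi_b+\xi_b')+\dd\varphi+O(\eps^4r^4m).
\end{equation}
\end{prop}

\noindent{\it Proof of proposition \ref{cont}:} Take $m=1$. By antisymmetry, \eqref{k1}, \eqref{gauge} and the Leibniz rule,
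\begin{align*}
Q^p(\pi)-Q^{p'}(\tilde\pi)&=\pi^{ab}(\xi_a-\xi_a')\wedge(\xi_b+\xi_b')\\
&=\dd\big(\pi^{ab}\psi_a(\xi_b+\xi_b')\big)+O(\eps^5r^4).
\end{align*}
Set $\tilde\zeta=(\tilde Z,\tilde\alpha)=\zeta+\pi^{ab}\psi_a(\xi_b+\xi_b')$. Then
\begin{equation}\label{tilde}
Q^{p'}(\tilde\pi)+\dd\tilde\zeta=[\lambda g,0]+O(\eps^4r^3).
\end{equation}
Let $h'=J_{p'}\tilde Z$. Since $\tilde Z=K^p_h+O(\eps^2r^2)$, \eqref{step} gives $|h'-h|\leq C\eps r$. It also gives $|\tilde\pi-\pi|\leq C\eps^3r$. By the bounds on $E$ and $\nabla E$,
\[
|E_{p'}(h')-\mathcal E(M(\tilde\pi))|\leq C\eps^4r .
\]
So there is a symmetric matrix $\mu$ as in \eqref{c2} for which $(h',\pi')$ is admissible, and \eqref{c1} follows. By \eqref{k1} and \eqref{c2}, $Q^{p'}(\pi'-\tilde\pi)=O(\eps^4r^3)$. Subtracting \eqref{tilde} from \eqref{bal} at $p'$, we get $\dd(\zeta'-\tilde\zeta)=O(\eps^4r^3)$. The first entry of $\zeta'-\tilde\zeta$ has zero jet at $p'$, so lemma \ref{korn} gives \eqref{c3}.\hfill$\square$

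\section{Proof of theorem \ref{main}}\label{s5}

Fix $z_0\in S^2$, let $p_0=u(z_0)$, and let $v$ be a unit vector at $p_0$.

\medskip
\noindent{\bf Step 1: transport along the tree.} By \eqref{small}, $N$ has a cover by balls of radius $r$ with bounded multiplicity, and a subordinate partition of unity whose functions are $O(1)$. Composing with $u$, we get a smooth partition of $S^2$ with bounded constant. Let $(U_j,\chi_j)$ be given by proposition \ref{tree}. We root the tree at a vertex $0$ with $z_0\in U_0$, and we orient each edge $e=(j,j')$ away from the root. For $j\neq0$ choose $p_j\in u(U_j)$. By (ii), $u(U_j)\subset B(p_j,60r)$, so adjacent centres are at distance at most $120r$.

Successive changes of centre carry each $k\in\kk_{p_0}$ to some $k^j\in\kk_{p_j}$. The tree has depth at most $Cr^2$, and $(1+C\eps r)^{Cr^2}$ is bounded by \eqref{small}. So $C^{-1}|k|\leq|k^j|\leq C|k|$. We set $\omega_k^j=u^*\xi^{p_j}_{k^j}$ on $U_j$. On each edge, \eqref{gauge} gives
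\begin{equation}\label{edge}
\omega_k^j-\omega_k^{j'}=d\psi_k^e+\eta_k^e\quad\text{on }U_j\cap U_{j'} .
\end{equation}
Here $\eta_k^e$ has size $C\eps^3r^3|k|$, and $|\psi^e_k|+r|d\psi_k^e|\leq Cr^2|k^j|_r$. We omit the composition with $u$ from the notation.

Take $h_0=(v,0)$, and let $\pi_0$ be the mixed element whose matrix is symmetric and makes $(h_0,\pi_0)$ admissible. These data have bounded norm. Propositions \ref{local} and \ref{cont} produce $(h_j,\pi_j)$, $\zeta_j$ and $\lambda_j$ at every vertex. By \eqref{c1} and the bound on the depth, the norms remain bounded and
\begin{equation}\label{lam}
|\lambda_j-\lambda_0|\leq C\eps^4r^3 .
\end{equation}
Fix an orthonormal basis $(k_a)$ of $\kk_{p_0}$ and write $\pi_j=\pi_j^{ab}k_a^j\wedge k_b^j$. Then $|\pi_j^{ab}|\leq C\eps^2$.

\medskip
\noindent{\bf Step 2: potentials.} Define a smooth $1$-form on $S^2$ by
\[
\Omega_k=\sum_j\chi_j\,\omega_k^j-\sum_e\psi_k^e\,d\chi_e .
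\]
On $U_j$ it has size $C|k^j|_r$, by \eqref{k1} and \eqref{step}. Define $\Psi_k^j$ on $U_j$ as follows. For each edge $e=(j,j')$, set
\[
\Psi_k^j=\chi_{j'}\psi_k^e,\qquad\Psi_k^{j'}=-\chi_j\psi_k^e\qquad\text{on }U_j\cap U_{j'},
\]
and let these functions vanish outside the overlaps. By \eqref{edge},
\begin{gather}
|\Omega_k+d\Psi_k^j-\omega_k^j|\leq C\eps^3r^4|k|\quad\text{on }U_j,\label{om}\\
d\Omega_k=\sum_j\chi_j\,d\omega_k^j-\sum_ed\chi_e\wedge\eta_k^e .\notag
\end{gather}
Let $|k|=1$. By \eqref{k1} and lemma \ref{size}, $d\Omega_k=(\langle b,\nu\rangle+f)\,dA$ has size $C\eps^3r^2$. By \eqref{fv}, the form $\hat\Omega_k=\Omega_k-\frac12\langle b,\vartheta\rangle$ satisfies
\[
|\hat\Omega_k-\Omega_k|\leq C\eps^3r^3,\qquad\int|d\hat\Omega_k|\leq C\eps^3r^2A\leq C\eps^3r^5 .
\]
We apply lemma \ref{prim} to a fixed multiple of each $\hat\Omega_{k_a}$ and extend by linearity. This gives Lipschitz functions $F_k$ on $S^2$. Set $F_k^j=F_k+\Psi_k^j$ on $U_j$. In view of \eqref{om}, there is a function $\varrho\geq0$ on $S^2$ such that
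\begin{equation}\label{rho}
|dF_k-\Omega_k|+|dF_k^j-\omega_k^j|\leq\varrho\,|k|,\qquad\varrho\leq C,\qquad\int\varrho\,dA\leq C\eps^3r^5A .
\end{equation}
Moreover $F_k^j-F_k^{j'}=\psi_k^e$ on each overlap. By \eqref{small},
\begin{equation}\label{rho2}
\eps^2r\int\varrho\,dA\leq C\eps^4r^3A .
\end{equation}

\medskip
\noindent{\bf Step 3: summation.} On $U_j$ let
\[
\theta_j=u^*\zeta_j+\pi_j^{ab}F_a^j\,dF_b^j .
\]
Stokes' formula, applied to each $\chi_j\theta_j$, gives
\begin{equation}\label{stokes}
\sum_j\int\chi_j\,d\theta_j=-\sum_{e=(j,j')}\int d\chi_e\wedge(\theta_{j'}-\theta_j).
\end{equation}
We have $d\theta_j=u^*\dd\zeta_j+\pi_j^{ab}dF_a^j\wedge dF_b^j$ and $|\omega_a^j|\leq Cr$. By \eqref{bal} and \eqref{rho}, $d\theta_j-2\lambda_j\,dA$ is the sum of a form of size $C\eps^4r^3$ and a form bounded by $C\eps^2r\varrho$. Since $\sum|U_j|\leq2A$, lemma \ref{size}, \eqref{lam} and \eqref{rho2} yield
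\begin{equation}\label{lhs}
\Big|\sum_j\int\chi_j\,d\theta_j-2\lambda_0A\Big|\leq C\eps^4r^3A .
\end{equation}

Consider now an edge $e=(j,j')$. We write $F$, $F'$, $\psi$ for $F^j$, $F^{j'}$, $\psi^e$. Since $F=F'+\psi$,
\[
\pi_j^{ab}\big(F_a\,dF_b-F_a'\,dF_b'\big)=\pi_j^{ab}\psi_a\,(dF_b+dF_b')+d\big(\pi_j^{ab}F_a'\psi_b\big).
\]
The first term on the right matches the first term in \eqref{c3}. Hence, by \eqref{rho}, $\theta_{j'}-\theta_j$ is the sum of
\begin{enumerate}[(a)]
\item an exact form,
\item a form of size $C\eps^4r^4$,
\item a form bounded by $C\eps^2r^2\varrho$,
\item the form $(\pi_{j'}^{ab}-\pi_j^{ab})F_a'\,dF_b'$.
\end{enumerate}
The form $d\chi_e$ is closed and compactly supported in the overlap, so (a) contributes nothing to \eqref{stokes}. The overlaps are disjoint, and $d\chi_e$ has size $Cr^{-2}$. By lemma \ref{size} and \eqref{rho2}, the total contribution of (b) and (c) is at most $C\eps^4r^3A$. Let $I_e$ be the contribution of (d). We prove in section \ref{s6} that
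\begin{equation}\label{inter}
\sum_e|I_e|\leq C\eps^4r^3A .
\end{equation}
With \eqref{stokes} and \eqref{lhs}, this gives $|\lambda_0|\leq C\eps^4r^3$. As $60\lambda_0=\langle v,\nabla\Scal(p_0)\rangle$, and $z_0$ and $v$ are arbitrary, \eqref{goal} is proved.\hfill$\blacksquare$

\medskip
\noindent{\it Proof of corollaries \ref{cor1} and \ref{cor2}:} We return to the original metric. By \eqref{diam}, an $H$-sphere has diameter at most $CH\Area(u)$. If $\Scal$ is a Morse function, the distance to its critical set is at most $C|\nabla\Scal|$. Corollary \ref{cor1} follows.

For $H$ large, the potential $|\mathrm{II}|^2+\mathrm{Ric}(\nu,\nu)$ of the Jacobi operator is at least $H^2$. Let $0=\Lambda_0<\Lambda_1\leq\cdots$ be the eigenvalues of the Laplacian of the sphere. Then $I\geq1$ and $\Lambda_I\geq H^2$. Korevaar \cite{Kor} proved that $\Lambda_n\Area\leq Cn$ for every metric on $S^2$. So $H^2\Area(u)\leq CI$, and theorem \ref{main} applies.\hfill$\square$

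\section{Estimate on the interaction between the pieces}\label{s6}

We prove \eqref{inter}. The difficulty is that the potentials may oscillate a lot on one piece $U_j$. We therefore decompose the sphere again, so as to follow them too.

By \eqref{rho}, each $dF_a$ has size $C$. With $\phi$ as in section \ref{s3}, the functions
\[
\chi_j\prod_{a=1}^6\phi\big(r^{-2}F_a-n_a\big),\qquad n\in\mathbb Z^6,
\]
and the sets $U_j\cap\{|r^{-2}F_a-n_a|<\frac34\text{ for all }a\}$ form a partition with bounded constant, after empty sets are discarded. We pass to components and apply proposition \ref{tree}. This gives a second tree, with partition $(\hat U_l,\hat\chi_l)$ and edges $\hat e$. By (ii), it has two properties:
\begin{itemize}
\item each $F_a$ oscillates by at most $Cr^2$ on each $\hat U_l$;
\item two sets $U_i$ which meet the same $\hat U_l$ are at distance at most $30$ in the first tree.
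\end{itemize}

Fix an edge $e=(j,j')$ of the first tree. Let $W_e$ be the union of the $U_i$ for which $i$ is $j'$ or a descendant of $j'$ at distance at most $30$. A vertex has at most $30$ ancestors within that distance. So the sets $W_e$ have bounded overlap, whatever the valence of the tree.

\medskip
\noindent{\bf Claim.} {\it Let $|k|\leq C$. There is a $1$-form $\gamma$ of size $C$, supported in $W_e$, such that for every Lipschitz function $G$ on $S^2$}
\[
\int F_k\,d\chi_e\wedge dG=\int\gamma\wedge dG .
\]

\noindent{\it Proof of the claim:} Choose $z_l\in\hat U_l$, and set $\hat F=\sum_l(F_k-F_k(z_l))\hat\chi_l$. Then $|\hat F|+r|d\hat F|\leq Cr^2$. Summing by parts on the second tree,
\[
F_k=\hat F+\text{constant}+\sum_{\hat e}t_{\hat e}\,\hat\chi_{\hat e},\qquad|t_{\hat e}|\leq Cr^2 ,
\]
where $t_{\hat e}$ is the difference of the values $F_k(z_l)$ at the two ends of $\hat e$. The constant contributes nothing to the integral. By Stokes' formula,
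\[
\int\hat\chi_{\hat e}\,d\chi_e\wedge dG=-\int\chi_e\,d\hat\chi_{\hat e}\wedge dG .
\]
If the supports of $d\chi_e$ and $d\hat\chi_{\hat e}$ are disjoint, the form $\chi_e\,d\hat\chi_{\hat e}$ is closed and this integral vanishes. We may thus take
\[
\gamma=\hat F\,d\chi_e-\chi_e\sum t_{\hat e}\,d\hat\chi_{\hat e},
\]
the sum being over the remaining edges $\hat e$. The $d\hat\chi_{\hat e}$ have disjoint supports, so $\gamma$ has size $C$. Each remaining $d\hat\chi_{\hat e}$ is supported in some $\hat U_l$ which meets $U_{j'}$. Also, $\chi_e$ is supported in the union of $U_{j'}$ and the pieces of its descendants. Hence $\gamma$ is supported in $W_e$.\hfill$\square$

\medskip
Let $T,R\in\kk_{p_0}$ be such that $T^{j'}=(e_i,0)$ and $R^{j'}=(0,e_l)$, for some $i,l$. By \eqref{c2} and an integration by parts, $I_e$ is a combination, with coefficients at most $C\eps^4r$, of nine integrals of the form
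\[
B=\int F_T^{j'}\,d\chi_e\wedge dF_R^{j'} .
\]
We have $|T|\leq C$ and $|R|\leq C/\eps$. By \eqref{step}, $|T^n|_r\leq C$ and $|R^n|_r\leq Cr$ at all vertices $n$ within bounded distance of $j'$. So, on $W_e$, the form $\Omega_R$ has size $Cr$, and so does $\omega_R^{j'}$ on $U_{j'}$. On the overlap,
\[
|\Psi_T^{j'}|+r|d\Psi_T^{j'}|\leq Cr^2,\qquad|\Psi_R^{j'}|+r|d\Psi_R^{j'}|\leq Cr^3 .
\]
We substitute $F^{j'}=F+\Psi^{j'}$, integrate by parts once, and use the claim:
\[
B=\int\gamma\wedge dF_R+\int\Psi_T^{j'}\,d\chi_e\wedge dF_R^{j'}-\int\Psi_R^{j'}\,d\chi_e\wedge dF_T .
\]
In the first two integrals, the first factor has size $C$. By \eqref{rho}, the second factor is a form of size $Cr$ plus a form bounded by $C\varrho/\eps$. In the third integral, the factors have sizes $Cr$ and $C$. Lemma \ref{size} gives
\[
|B|\leq Cr^2|W_e|+C\,\frac r\eps\int_{W_e}\varrho\,dA .
\]
Since the $W_e$ have bounded overlap, \eqref{rho2} and \eqref{small} yield
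\[
\sum_e|I_e|\leq C\eps^4r^3A+C\eps^3r^2\int\varrho\,dA\leq C\eps^4r^3A .
\]
This proves \eqref{inter}.\hfill$\square$

\appendix

\section{Almost Killing fields}\label{aA}

\noindent{\it Proof of lemma \ref{killing}:} We first work in the original metric, with normal coordinates $X=\eps x$. The field $v+\eps^{-1}w\times X$ has coefficients bounded by $|k|$. Its symmetrized derivative vanishes at $p$, because the Christoffel symbols do. Adding a homogeneous field of degree $n$ changes $\nabla^s$ by the Euclidean expression, plus terms of order $n+1$. By lemma \ref{euclid}(i), we can add a unique quadratic field to remove the linear part of $\nabla^s$. We can then add a unique cubic field to reduce the quadratic part to the form $q_{\tilde E}$. By uniqueness, $\tilde E$ is a smooth bundle map applied to $(v,w/\eps)$.

Let $K_k^p$ be the field which has these same components in the coordinates $x$. Then
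\[
K_k^p=v+w\times x+O(\eps^2r^2|k|),\qquad\nabla^sK_k^p=q_{\eps^3\tilde E}+O(\eps^4r^3|k|).
\]
So $E=\eps^3\tilde E$ has the stated bounds. Define $\beta_k^p$ by applying the second homotopy operator of \eqref{poinc} to $-2K_k^p$. In the Euclidean metric this operator is $Y\mapsto\int_0^1t\,Y(tx)\times x\,dt$, which gives the second entry of $\xi_k^0$. Since $\dv K_k^p=O(\eps^3r^2|k|)$, we obtain \eqref{k1}.

Finally, let $\dot g=2\nabla^sK^p_k$. The first variation of the scalar curvature gives
\[
\langle K_k^p,\nabla\Scal\rangle=\dv\dv\dot g-\Delta\tr\dot g-\langle\mathrm{Ric},\dot g\rangle,
\]
where $\Delta=\dv\nabla$. At $p$, the tensor $\dot g$ and its first derivatives vanish. By \eqref{qE}, $\dv\dv q_E=-2\tr E$ and $\Delta\tr q_E=4\tr E$. Hence $\langle v,\nabla\Scal(p)\rangle=-12\tr E_p(k)$.\hfill$\square$

\medskip
\noindent{\it Proof of lemma \ref{korn}:} By the Ricci and Bianchi identities, $\nabla^2K$ is a linear combination of components of $\nabla(\nabla^sK)$ and of the curvature applied to $K$. At $p$ we have $K=0$ and $\nabla K=\nabla^sK$. Since $\eps r$ is small, integration along radial geodesics gives $|K|+r|\nabla K|\leq Cr\eta$. Differentiating the same identity, we get $K=O(r\eta)$. The second entry of $\dd\xi$ then gives $\curl\beta=O(r\eta)$. By \eqref{poinc}, $\beta=\nabla\psi+O(r^2\eta)$.\hfill$\square$

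\section{Primitives of almost closed forms}\label{aB}

\noindent{\it Proof of lemma \ref{prim}:} We may assume $\delta>0$. Write $\Omega=\langle b,du\rangle+\gamma$. Along a closed curve of length $\ell\leq1$, the components of $b$ in a normal chart oscillate by at most $C\ell$. So the integral of $\Omega$ over this curve is at most $C\ell$ in absolute value.

Let $G$ be a Morse function on $S^2$, and let $\ell(t)$ be the length of $\{G=t\}$. If $\ell(t)\leq1$ we use Stokes' formula, and otherwise we use $\delta\leq1$. In both cases
\[
\Big|\int_{\{G>t\}}d\Omega\Big|\leq C\min(\delta,\ell(t))=C\,\ell(t)\,w(t),\qquad w(t)=\min\Big(1,\frac\delta{\ell(t)}\Big).
\]
Since $\int d\Omega=0$, the coarea formula gives
\begin{equation}\label{co}
\Big|\int G\,d\Omega\Big|\leq C\int w(G)\,|dG|\,dA .
\end{equation}

Split the range of $G$ into at most $CA$ intervals whose preimages have area at most $c_0$. By \eqref{iso}, the region between two regular levels in the same interval, both of length less than $s$, has area at most $Cs^2$. Hence $|\{\ell(G)<s\}|\leq CAs^2$, and
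\[
\int w(G)\,dA=\int_0^1\big|\{\ell(G)<\delta/s\}\big|\,ds\leq CA\int_0^1\min\Big(1,\frac{\delta^2}{s^2}\Big)ds\leq C\delta A .
\]

On integrable $1$-forms, consider the norm
\[
\|a\|_*=\inf\big\{\|a_1\|_{L^1}+\delta A\,\|a_2\|_{L^\infty}\ :\ a=a_1+a_2\big\}.
\]
As $w\leq1$, \eqref{co} gives $|\int G\,d\Omega|\leq C\|dG\|_*$. By density of Morse functions, this holds for all smooth $G$. By the Hahn--Banach theorem, the functional $dG\mapsto\int G\,d\Omega$ extends to all integrable $1$-forms with the same bound. The extension is $a\mapsto\int a\wedge\Omega'$, where $\|\Omega'\|_{L^\infty}\leq C$ and $\|\Omega'\|_{L^1}\leq C\delta A$. For every smooth $G$ we have $\int dG\wedge(\Omega+\Omega')=0$. So the bounded form $\Omega+\Omega'$ is closed, and on $S^2$ it is the differential of a Lipschitz function $F$.\hfill$\square$

\end{document}
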